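\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[left=3.2cm, right=3.2cm, bottom=3.2cm]{geometry}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label={\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Arr}{\mathrm{Arr}}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\dr}[3]{\Omega^{#3}_{#1/#2}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\HP}{HP}

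\title{Periodic Cyclic Homology over $\Q$ via Homotopy Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bals proved that the periodic cyclic homology of a derived scheme over an animated $\Q$-algebra is the product of the even shifts of its Hodge completed derived de Rham complex. We give a short proof in the same generality. We compute cyclic homology, which commutes with sifted colimits, and then take an inverse limit. The computation reduces to the Gysin sequence of the circle.
\end{abstract}

\maketitle

\section{Introduction}

The circle acts on the Hochschild homology $\HH(R/k)$ of a commutative $k$-algebra $R$. The homotopy orbits, the homotopy fixed points and the Tate construction of this action are cyclic homology $\HC(R/k)$, negative cyclic homology $\HC^-(R/k)$ and periodic cyclic homology $\HP(R/k)$. In characteristic $0$ they can be expressed through differential forms. Connes discovered this for manifolds \cite{Con85}, and its algebraic form is due to Loday and Quillen:

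\begin{theorem}[\cite{LQ84}]\label{LQ}
If $k$ is a commutative $\Q$-algebra and $R$ is smooth over $k$, then
\[\HC_j(R/k)\cong\bigoplus_{n\geq0}\mathrm H^{2n-j}(\dr Rk{\leq n}).\]
\end{theorem}

Once the de Rham complex is derived, the smoothness assumption can be dropped. The purpose of this note is to give a short proof of the general statement for periodic cyclic homology, which is the main theorem of \cite{Bal24}.

\begin{theorem}[Bals]\label{main}
Let $k$ be an animated commutative ring with $\Q\subset\pi_0k$, and let $X$ be any derived $k$-scheme. There is a natural equivalence of $k$-modules
\[\HP(X/k)\simeq\prod_{n\in\Z}\widehat{L\dr Xk*}[-2n],\]
where $\widehat{L\dr Xk*}$ is the Hodge completed derived de Rham complex.
\end{theorem}

One cannot reduce this directly to polynomial algebras, because the Tate construction does not commute with sifted colimits. Homotopy orbits do commute with them, and $\HP$ is the limit of the tower of shifts $\HC[-2m]$ along the periodicity operator. We therefore compute that tower.

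\begin{theorem}\label{tower}
For a map $k\to R$ of animated $\Q$-algebras there is a natural $k$-linear equivalence of towers indexed by $m\in\Z$
\[\HC(R/k)[-2m]\simeq\prod_{n\in\Z}L\dr Rk{\leq n+m}[2n].\]
The transition maps are the periodicity operator on the left and the projections on the right.
\end{theorem}

Theorem \ref{main} follows by taking the limit over $m$. Apart from general category theory, the proof uses only the four standard facts listed in Section \ref{notation}. In particular, it assumes neither Theorem \ref{LQ} nor any version of the HKR-theorem.

Let us compare this with earlier work. Bals shows that the chains on $S^1$ are formal as a cocommutative bialgebra and makes the Tate filtration multiplicative. He then identifies this filtration with a completed Day convolution, whose underlying object he computes. A second route, pointed out in \cite{Ant19}, starts from the equivalence of To\"en--Vezzosi between $S^1$-equivariant and mixed commutative algebras \cite{TV11}; see also \cite{BN12}, \cite{MRT22} and \cite{Rak20}. For ordinary schemes the product can also be seen as a splitting of Antieau's filtration, and in terms of Adams operations it goes back to Weibel \cite{Wei97}; see \cite[Section 4.1]{EM23}. Finally, one can work with free resolutions on the chain level, following \cite{FT85} and \cite{BV88}. To reach Theorem \ref{main} this way one needs the cyclic bicomplex, the HKR quasi-isomorphism, the comparison of the bicomplex with the circle action \cite{Hoy18}, and strict models for maps of animated rings. The argument below bypasses all of these constructions.

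Its ideas do have precedents. The shape of Theorem \ref{tower} is familiar from \cite{LQ84}, \cite{FT85} and \cite{BV88}, and it is classical to view $\HP$ as a limit of cyclic homology (\cite{Goo85}, \cite[Section 5.1]{Lod92}). Construction \ref{koszul} is a Koszul duality functor, which occurs in the third step of \cite[Section 2]{TV11}. The universal property of Hochschild homology is used to compare it with forms in \cite{TV11} and \cite{Bal24}. Our contribution is the way these are combined. We never need the Koszul duality functor to be an equivalence: it is enough to know it on one module of rank two, and to know its homotopy orbits. The further results of \cite{Bal24}, on the HKR-filtration and on ring structures, are not treated here.

\subsection{Outline}

In Section \ref{circle} we put a circle action on the algebra of differential forms and compute the tower for polynomial algebras (Corollary \ref{poly}). In Section \ref{mainsection} we deduce Theorems \ref{tower} and \ref{main}, as well as the analogue for $\HC^-$.

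\subsection{Notation}\label{notation}

We work with $\infty$-categories and grade homologically. Chain complexes and commutative differential graded algebras over $\Q$ are regarded as objects and as commutative algebras in $\Mod_\Q$. We write $\unit$ for the unit of $\Mod_\Q^{BS^1}$, and $C_*(S^1)$ for the rational chains on the circle with the translation action. The latter is the free object of $\Mod_\Q^{BS^1}$ on one generator.

Let $\Arr$ be the $\infty$-category of maps $k\to R$ of animated $\Q$-algebras. Let $\Poly\subset\Arr$ be the full subcategory of the inclusions
\[A=\Q[x_1,\dots,x_r]\longrightarrow P=A[y_1,\dots,y_s].\]
It is an ordinary category. We use the following facts.

\begin{enumerate}[label=(\Alph*)]
\item\label{free} The homotopy groups of the free commutative algebra on $V\in\Mod_\Q$ form the free graded commutative algebra on $\pi_*V$. In particular, polynomial algebras over $\Q$ are free.

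\item\label{univ} $\HH(R/k)$ is initial among commutative $k$-algebras with $S^1$-action that are equipped with a non-equivariant $k$-algebra map from $R$. Its underlying algebra is $R\otimes_{R\otimes_kR}R$ (\cite{MSV97}, \cite[Section 2.2]{BMS19}).

\item\label{seq} The Euler class $t\in\mathrm H^2(BS^1;\Q)$ sits in the Gysin fibre sequence
\begin{equation}\label{gysin}
C_*(S^1)\longrightarrow\unit\xrightarrow{\ t\ }\unit[2]
\end{equation}
in $\Mod_\Q^{BS^1}$. For $M\in\Mod_k^{BS^1}$ the Tate construction is defined by a natural fibre sequence
\begin{equation}\label{norm}
M^{hS^1}\longrightarrow M^{tS^1}\longrightarrow M_{hS^1}[2],
\end{equation}
and it vanishes on induced objects such as $M\otimes C_*(S^1)$ (see \cite[Section I.4]{NS18}).

\item\label{anim} $\Arr$ is freely generated by $\Poly$ under sifted colimits.\footnote{The objects $\Q[x]\to\Q[x]$ and $\Q\to\Q[y]$ corepresent the underlying spaces of $k$ and $R$. Hence they are compact projective generators, and their finite coproducts make up $\Poly$.} Thus restriction is an equivalence from the sifted colimit preserving functors $\Arr\to\Mod_\Q$ to $\Fun(\Poly,\Mod_\Q)$ (\cite[5.5.8.15, 5.5.8.22]{Lur09}).
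\end{enumerate}

A functor assigning a $k$-module to each $k\to R$ is the same as a module over the commutative algebra $(k\to R)\mapsto k$ in $\Fun(\Arr,\Mod_\Q)$, with the pointwise tensor product. By a \emph{natural $k$-linear} map we mean a map of such modules. The equivalence in \ref{anim} is symmetric monoidal, so it also holds for these modules.

For $A\to P$ in $\Poly$, let $\dr PA{\leq p}$ be the complex $\dr PA0\to\dots\to\dr PAp$ in degrees $0,\dots,-p$. It is zero if $p<0$. Its extension by \ref{anim} is $L\dr Rk{\leq p}$, and $\widehat{L\dr Rk*}:=\lim_pL\dr Rk{\leq p}$.

Each of the functors $F=\HP$, $\HC^-$, $L\Omega^{\leq p}$, $\widehat{L\Omega^*}$ is extended to derived $k$-schemes by
\begin{equation}\label{global}
F(X/k):=\lim_{\Spec R\to X}F(R/k).
\end{equation}
By Zariski descent the limit may be restricted to the affine opens of $X$, which gives the definition of \cite[Appendix A]{Bal24}. Our proof applies to either indexing category.

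\section{Circle Actions over \texorpdfstring{$\Q$}{Q}}\label{circle}

Let $T:=\Q[t]$, with $|t|=-2$ and zero differential.

\begin{construction}\label{koszul}
By \ref{free} the algebra $T$ is free on $t$. The Euler class therefore determines an algebra map $T\to\unit^{hS^1}$, or equivalently an equivariant algebra map $T\to\unit$, where $S^1$ acts trivially on $T$. Every $M\in\Mod_\Q^{BS^1}$ is a module over $\unit$, and so becomes a $T$-module with $T$-linear action. Multiplication by $t$ is the map $M[-2]\to M$ induced by the Euler class. On homotopy orbits this is the periodicity operator.

If we forget the action, $T\to\unit$ becomes the quotient map $T\to T/t=\Q$, since $T$ is free and $\pi_{-2}\Q=0$. We fix this identification. For a $T$-module or commutative $T$-algebra $N$, the object
\[N\otimes_T\unit\]
is thus $N/t$ equipped with an $S^1$-action. This action is non-trivial in general, because the action on $\unit$ is not trivial $T$-linearly.
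\end{construction}

\begin{lemma}\label{orbits}
Let $k$ be an animated $\Q$-algebra.
\begin{enumerate}
\item For $M\in\Mod_k^{BS^1}$ there is a natural equivalence of $k$-modules
\[M^{tS^1}\simeq\lim_mM_{hS^1}[-2m],\]
where the limit is taken along multiplication by $t$. The projection to the term $m=-1$ is the second map of \eqref{norm}.
\item For a $(k\otimes T)$-module $N$ there is a natural equivalence of $(k\otimes T)$-modules
\[(N\otimes_T\unit)_{hS^1}\simeq N\otimes_T\bigl(T[t^{-1}]/tT\bigr).\]
\end{enumerate}
\end{lemma}

\begin{proof}
1) Apply \eqref{norm} to the tower $(M[-2m-2])_m$ whose transition maps are $t$. These maps are non-equivariantly null. Hence the tower has limit $0$, and so does its tower of homotopy fixed points. By \eqref{gysin} the fibres of the transition maps are induced, so the tower of Tate constructions is constant with value $M^{tS^1}$. Taking the limit of the fibre sequences gives the claim.

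2) Homotopy orbits commute with $N\otimes_T-$, so it suffices to identify the $T$-module $\unit_{hS^1}$. Its homotopy is $\mathrm H_*(\mathbb{CP}^\infty;\Q)$, with $t$ acting by cap product, and this graded $T$-module is $T[t^{-1}]/tT$. A $T$-module is determined by its homotopy, because every graded $\Q[t]$-module has a free resolution of length one.
\end{proof}

We apply Construction \ref{koszul} to the de Rham algebra.

\begin{construction}\label{derham}
For $A\to P$ in $\Poly$ define the commutative differential graded $(A\otimes T)$-algebra
\[D:=\Bigl(\bigoplus_{i\geq0}\dr PAi[i]\otimes T,\ t\cdot d\Bigr),\]
where $d$ is the de Rham differential. It is strictly functorial in $A\to P$. Filtering by the degree of forms shows that $D$ is a finite extension of free $T$-modules, so $D\otimes_T-$ need not be derived.

In particular, $D\otimes_T\unit$ is a commutative $A$-algebra with $S^1$-action whose underlying algebra is naturally $D/t=\bigoplus_i\dr PAi[i]$, with zero differential. By the adjunction expressed in \ref{univ}, the natural inclusion of $P=\dr PA0$ extends to a natural equivariant map of $A$-algebras
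\[\varphi\colon\HH(P/A)\longrightarrow D\otimes_T\unit.\]
\end{construction}

\begin{proposition}\label{equiv}
The map $\varphi$ is an equivalence.
\end{proposition}

\begin{proof}
Write $P=A[y_1,\dots,y_s]$. For an object with $S^1$-action, let $\sigma\colon\pi_0\to\pi_1$ denote the action of the fundamental class of the circle. On $C_*(S^1)$ it is an isomorphism.

Since $P$ is the free commutative $A$-algebra on the $y_i$, fact \ref{univ} shows that $\HH(P/A)$ is the free commutative $A$-algebra on $C_*(S^1)^{\oplus s}$. By \ref{free} its homotopy is the free graded commutative $A$-algebra on the $y_i$ and $\sigma y_i$. The homotopy of the target is the free graded commutative $A$-algebra on the $y_i$ and $dy_i$. The map $\varphi$ sends $y_i$ to $y_i$ and commutes with $\sigma$. So it remains to show that $\sigma y_i\in\Q^\times\cdot dy_i$ in $\pi_1(D\otimes_T\unit)$.

Consider the subcomplex $V:=Ty_i\oplus T\,dy_i$ of $D$. Its differential sends $y_i$ to $t\,dy_i$, so $V$ is the cone of $t\colon T[-1]\to T[1]$. The Gysin sequence \eqref{gysin} gives
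\[V\otimes_T\unit\simeq\operatorname{cofib}\bigl(t\colon\unit[-1]\to\unit[1]\bigr)\simeq C_*(S^1).\]
Hence $\sigma$ maps $\pi_0(V\otimes_T\unit)=\Q\,y_i$ isomorphically onto $\pi_1(V\otimes_T\unit)=\Q\,dy_i$. The claim follows because $V\otimes_T\unit\to D\otimes_T\unit$ is equivariant.
\end{proof}

\begin{corollary}\label{poly}
For $A\to P$ in $\Poly$ there is a natural $A$-linear equivalence of towers
\[\HC(P/A)[-2m]\simeq\bigoplus_{n\in\Z}\dr PA{\leq n+m}[2n],\]
with transition maps $t$ on the left and the projections on the right.
\end{corollary}

\begin{proof}
As an equivariant map of $A$-algebras, $\varphi$ is linear over $A\otimes\unit$, and hence over $A\otimes T$. Lemma \ref{orbits}, 2) therefore gives $\HC(P/A)\simeq D\otimes_T(T[t^{-1}]/tT)$ as $(A\otimes T)$-modules. Multiplication by $t^m$ identifies $(T[t^{-1}]/tT)[-2m]$ with $T[t^{-1}]/t^{m+1}T$, and it turns the transition maps into the projections. Thus
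\[\HC(P/A)[-2m]\simeq\Bigl(\bigoplus_{i\geq0,\ j\leq m}\dr PAi\cdot t^j,\ t\cdot d\Bigr),\]
with $\dr PAi\cdot t^j$ in degree $i-2j$. The differential and the projections preserve $n:=i-j$. The summand belonging to $n$ is
\[\dr PA0\cdot t^{-n}\longrightarrow\dr PA1\cdot t^{1-n}\longrightarrow\dots\longrightarrow\dr PA{n+m}\cdot t^m,\]
with the $i$-forms in degree $2n-i$. This is $\dr PA{\leq n+m}[2n]$.
\end{proof}

\section{Main Theorem}\label{mainsection}

\begin{proof}[Proof of Theorem \ref{tower}]
The functor $\HH(R/k)=R\otimes_{R\otimes_kR}R$ preserves sifted colimits in $\Arr$, and hence so do its homotopy orbits. Each $L\dr Rk{\leq p}$ preserves them by definition. So by \ref{anim}, Corollary \ref{poly} extends to a natural $k$-linear equivalence of towers
\[\HC(R/k)[-2m]\simeq\bigoplus_{n\in\Z}L\dr Rk{\leq n+m}[2n].\]
The $n$-th summand vanishes for $n<-m$. It is also $(n-m)$-connective, since this holds on $\Poly$ and is preserved by colimits. For fixed $m$, only finitely many summands therefore contribute to each homotopy group, and the canonical map from the sum to the product is an equivalence.
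\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The hypothesis says that $k$ is an animated $\Q$-algebra. For $k\to R$ in $\Arr$, Lemma \ref{orbits}, 1) and Theorem \ref{tower} give natural $k$-linear equivalences
\[\HP(R/k)\simeq\lim_m\HC(R/k)[-2m]\simeq\lim_m\prod_{n\in\Z}L\dr Rk{\leq n+m}[2n]\simeq\prod_{n\in\Z}\widehat{L\dr Rk*}[2n].\]
For a general $X$ take the limit \eqref{global}, which commutes with products and shifts. Finally, replace $n$ by $-n$.
\end{proof}

\begin{remark}
The connectivity estimate is used only for affine $X$ and fixed $m$. Every later step is a limit, which is why no finiteness or separation hypothesis on $X$ is needed.
\end{remark}

The same tower determines negative cyclic homology. Write $\widehat{L\dr Xk{\geq n}}$ for the fibre of $\widehat{L\dr Xk*}\to L\dr Xk{\leq n-1}$.

\begin{corollary}
For $k$ and $X$ as in Theorem \ref{main} there is a natural equivalence
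\[\HC^-(X/k)\simeq\prod_{n\in\Z}\widehat{L\dr Xk{\geq n}}[2n],\]
under which $\HC^-(X/k)\to\HP(X/k)$ is the product of the canonical maps.
\end{corollary}

\begin{proof}
By \eqref{norm} and Lemma \ref{orbits}, 1), $\HC^-(R/k)$ is the fibre of the projection from $\HP(R/k)$ to the term $m=-1$ of the tower. By Theorem \ref{tower} this projection is the product of the maps $\widehat{L\dr Rk*}[2n]\to L\dr Rk{\leq n-1}[2n]$. Now take the limit \eqref{global}.
\end{proof}

\end{document}
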